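# Solving the monodromy bootstrap for open string EFT

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve analytically, to all orders in the derivative expansion, the four-point bootstrap that combines open string monodromy with dispersive sum rules. Neither supersymmetry nor meromorphy is assumed, and any finite number of subtractions is allowed. Every solution is the Veneziano amplitude times a rational function, and unitarity bounds its degree. For four-dimensional MHV gluon scattering the superstring is the only solution. If a tachyon is admitted, its mass is fixed and the allowed region is exactly the segment joining the superstring to the bosonic string. For non-supersymmetric scalars a one-parameter family survives, and we find its exact range in four dimensions. The critical dimension of the scalar bootstrap is exactly 12, rather than 10: we give a solution with non-negative partial waves at every mass and spin in $D=12$, and show that none exists in $D\ge13$.

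## 1 Introduction

Dispersion relations express Wilson coefficients as moments of the UV spectrum, and unitarity confines them to a convex region, the EFThedron [1, 2]. A disk worldsheet adds the monodromy relations between color orderings [3]. Huang, Liu, Rodina and Wang conjectured that with maximal supersymmetry the two constraints single out the type-I amplitude [4]. Strong numerical evidence came from Chiang, Huang and Weng [5] and from Berman, Elvang and Herderschee [6].

The conjecture was proved by Wan and Zhou [7], using an unsubtracted positive dispersion relation and the determinacy of the Hausdorff moment problem. Further work has derived the stringy input from supersymmetric six-point consistency [8].

These proofs concern the supersymmetric ansatz. Ref. [5] also studied the bootstrap without supersymmetry, with three numerical findings:

- The leading gluon couplings are squeezed onto their superstring values.
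- With a tachyon they fill a thin region whose ends lie near the superstring and the bosonic string.
- Scalar couplings fill a strip, and require $D\le12$. It was left open whether higher orders lower this bound to 10.

In this paper we settle all three, and also remove the assumption of no subtractions from the supersymmetric theorem. Set $\alpha'=1$, $s+t+u=0$ and
$$
V(s,t)=-\frac{\Gamma(-s)\Gamma(-t)}{\Gamma(1-s-t)},\qquad \sigma_2=s^2+st+t^2,\qquad \sigma_3=stu .
$$
For any finite number of subtractions, the unitary solutions are $A=VS$ with the following $S$.

| External states | $S$ | Allowed region |
|---|---|---|
| maximal SUSY | $1$ | $D\le10$ |
| gluons, $D=4$ | $1$ | one point |
| gluons with a tachyon, $D=4$ | $1-c\,tu/(1+s)$ | $0\le c\le1$ |
| scalars | $\sigma_2-\lambda\sigma_3$ | $0\le\lambda\le9/2$ in $D=4$; non-empty exactly for $D\le12$ |

The mechanism is that the ratio $A/V$ has two dispersive representations, one regular in each half of the $s$-plane. Liouville's theorem then leaves finitely many parameters.

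Factoring out $V$ to solve the monodromy relations is also a step in [7]. Earlier, Boels and Hansen obtained string amplitudes from monodromy and on-shell recursion [9], and Moore fixed the Veneziano amplitude by combining different functional equations with growth bounds on entire functions [10].

The twelve-dimensional solution has no known no-ghost theorem, so its positivity has to be proved directly. Direct proofs for the standard string amplitudes were given in [11–13]. We share with Chen and Yin [13] the reduction to a Bessel function and the use of its differential equation as a recursion. Our expansion variable is different, and makes the recursion positive at every step.

Section 2 states the assumptions and reduces the bootstrap to a finite-dimensional problem. Sections 3, 4 and 5 treat maximal SUSY, scalars and gluons, and section 6 the double copy. The all-level positivity proofs for scalars are in the appendices.

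## 2 Setup

### 2.1 Monodromy relations

By an EFT amplitude we mean a formal series $A(s,t)$ such that $stA$ is a real power series. Convergence is not assumed. After stripping a common helicity factor, denote the orderings $1234$, $2134$ and $1324$ by $A(s,t)$, $A(s,u)$ and $\tilde A(u,t)$. For scalars and for maximal SUSY, $\tilde A=A$.

The monodromy relation is $\tilde A(u,t)+e^{i\pi t}A(s,t)+e^{-i\pi u}A(s,u)=0$. Its real and imaginary parts are equivalent to
$$
\frac{A(s,t)}{\sin\pi u}=\frac{A(s,u)}{\sin\pi t}=\frac{\tilde A(u,t)}{\sin\pi s}.
$$
Since $\pi V(s,t)=\Gamma(-s)\Gamma(-t)\Gamma(-u)\sin\pi u$, the general solution is
$$
A(s,t)=V(s,t)\,S,\qquad \tilde A(u,t)=V(u,t)\,S, \tag{2.1}
$$
where $S=S(s,t)$ is a power series symmetric under $t\leftrightarrow u$. When $\tilde A=A$, it is symmetric in all three variables.

### 2.2 Unitarity

Expand $A=\sum_{q\ge-1}A_q(s)t^q$. The sum rules with $N$ subtractions read
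$$
A_q(s)=\sum_{p=-1}^{N-1}a_{p,q}s^p+\int\frac{s^N}{s'^N}\frac{d\mu_q(s')}{s'-s},\qquad \int\frac{d|\mu_q|(s')}{|s'|^{N+1}}<\infty, \tag{2.2}
$$
with $\mu_{-1}=0$. Equality means equality of the expansions at $s=0$. We impose (2.2) on both $A$ and $\tilde A$, with some finite $N$ independent of $q$.

The measures are supported in $[M^2,\infty)$ for some $M^2>0$. All the solutions found below have $M^2=1$. When a tachyon is admitted, the support may also contain one point $s'=-\kappa<0$.

Unitarity is the additional requirement that, order by order in $t$,
$$
\sum_q t^q\,d\mu_q(s')=\sum_\ell d\rho_\ell(s')\,G_\ell\!\left(1+\frac{2t}{s'}\right),\qquad \rho_\ell\ge0 . \tag{2.3}
$$
Here $G_\ell$ is the Gegenbauer polynomial in $D\ge4$ dimensions, normalized by $G_\ell(1)=1$. For the alternating-helicity gluon amplitude it is replaced by $d^\ell_{2,2}(\theta)/\cos^4\frac\theta2=P^{(0,4)}_{\ell-2}(\cos\theta)$, with $\ell\ge2$.

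These are the conditions of [5], where $M^2=\kappa=1$, with $N=2$ for scalars and $N=0$ otherwise. Unitarity in $D$ dimensions implies it in all lower dimensions.

The basic example is
$$
V=-\frac1{st}+\sum_{n\ge1}\frac{R_n(t)}{n-s},\qquad R_n(t)=\frac{(t+1)_{n-1}}{n!}\sim\frac{n^{t-1}}{\Gamma(1+t)} . \tag{2.4}
$$
More generally, $VS$ obeys (2.2) whenever $S$ is a polynomial of degree at most $N$ in $s$. Indeed, $[S(s,t)-(s/n)^NS(n,t)]/(n-s)$ is then a polynomial in $s$ of degree below $N$, with coefficients $O(1/n)$. Its sum against $R_n(t)$ converges near $t=0$ and only changes the subtraction terms.

### 2.3 Reduction to finitely many parameters

Let $\Pi(s)=s+\kappa$ if $A$ has a tachyon, and $\Pi=1$ otherwise. Define $\tilde\Pi$ for $\tilde A$ in the same way. The first result does not use unitarity.

**Rigidity.** *If (2.1) and (2.2) hold, then $P=\Pi(s)\tilde\Pi(u)S$ is a polynomial in $s$ of degree at most $d=N+\deg\Pi+\deg\tilde\Pi$, with coefficients that are power series in $t$.*

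To prove it, write
$$
P=\sum_{q\ge0}P_q(s)t^q=\left[-\Pi(s)\tilde\Pi(u)\,stA(s,t)\right]\Omega,\qquad \Omega=\frac{\Gamma(1-s-t)}{\Gamma(1-s)\Gamma(1-t)} . \tag{2.5}
$$
Let $\epsilon=\frac12\min(1,M^2)$ and work in the half-plane $\mathrm{Re}\,s\le\epsilon$. There $|s'-s|\ge s'/2$ for all $s'\ge M^2$. By dominated convergence, each $t$-coefficient of the square bracket is analytic and $o(|s|^{d+1})$.

The $t^q$ coefficients of $\Omega^{\pm1}=1+O(t)$ are polynomials in polygamma functions of $1-s$. In this half-plane they are analytic and $O(\log^q|s|)$. Hence each $P_q$ is analytic and polynomially bounded for $\mathrm{Re}\,s\le\epsilon$.

Now apply the same argument to $\tilde A$. It gives $P=\sum_q\tilde P_q(u)t^q$, with each $\tilde P_q$ analytic and polynomially bounded for $\mathrm{Re}\,u\le\epsilon$. Substituting $u=-s-t$, we obtain an identity of Taylor series at $s=0$:
$$
P_q(s)=\sum_{i=0}^q\frac{(-1)^i}{i!}\,\tilde P^{(i)}_{q-i}(-s).
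$$
By Cauchy's estimate, the right-hand side is analytic and polynomially bounded for $\mathrm{Re}\,s\ge-\epsilon/2$. The two half-planes cover the plane and overlap in a strip containing the origin. So $P_q$ is entire, and by Liouville's theorem it is a polynomial.

Finally, suppose that $P_0,\dots,P_{q-1}$ have degree at most $d$. The $t^q$ coefficient of $P\,\Omega^{-1}$ gives
$$
P_q=o(|s|^{d+1})+O(|s|^d\log^q|s|)\qquad (s\to-\infty).
$$
Thus $\deg P_q\le d$, and the claim follows by induction.

If $\tilde\Pi=1$, then $P$ is symmetric under $t\leftrightarrow u$. As a series in $(u,t)$ it has degree at most $d$ in $u$, hence also in $t$. It is therefore a polynomial in both variables. In this case unitarity removes the dependence on $N$.

**Degree bound.** *If $\tilde\Pi=1$, $P(s,0)\not\equiv0$ and $A$ is unitary, then $\deg_sP(s,t)=\deg_sP(s,0)$.*

Since $A=VP/\Pi$ is meromorphic, Stieltjes inversion shows that its positive-mass spectrum lies on the integers, with
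$$
R_n(t)S(n,t)=\sum_\ell\rho_{n,\ell}\,G_\ell(1+2t/n).
$$
The left-hand side is a polynomial in $t$, and the Taylor coefficients of $G_\ell$ at $1$ are positive up to order $\ell$. So the sum is finite. We can then use $|G_\ell|\le1$ at physical angles, as in the classical comparison of forward and non-forward absorptive parts:
$$
|R_n(t)P(n,t)|\le R_n(0)P(n,0),\qquad -1<t<0 .
$$
Choose $t$ in this interval where the leading $s$-coefficient of $P$ is non-zero. By (2.4), $R_n(t)/R_n(0)$ falls only like $n^t$, which cannot compensate an extra power of $n$. This proves the bound.

## 3 Maximal SUSY

Here $A=-1/(st)+\text{regular}$, so $S(s,0)=1$. The degree bound makes $S$ independent of $s$, and permutation symmetry gives $S=1$.

*Thus the type-I amplitude is the only unitary solution, for any finite number of subtractions.* For $N=0$, rigidity alone gives $S=1$, with no sign condition on the measures. The amplitude $V$ is known to satisfy (2.3) exactly when $D\le10$ [11, 12].

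The requirement that one $N$ works for all $q$ cannot be dropped. Consider $Ve^{-a\,stu}$ with $a>0$. It obeys monodromy, and its $t^q$ coefficient obeys (2.2) with $2q+2$ subtractions. Its residues are those of $V$ multiplied by $e^{an^3(\cos^2\theta-1)/4}$. They have non-negative partial waves for $D\le10$, because multiplication by $\cos\theta$ preserves this property.

## 4 Non-supersymmetric scalar EFT

### 4.1 EFT space and critical dimensions

The scalar ansatz of [5] is
$$
A=-\left(\frac st+\frac ts\right)+b\left(\frac1s+\frac1t\right)+\sum_{k,q}g_{k,q}s^{k-q}t^q .
$$
It gives $S(s,0)=s^2-bs$. This must be even in $s$, so $b=0$.

A symmetric polynomial of total degree $k$ in $\sigma_2=t^2-su$ and $\sigma_3=t\cdot su$ has degree exactly $2k$ in $s$. The degree bound therefore leaves
$$
A=V(s,t)\,(\sigma_2-\lambda\sigma_3). \tag{4.1}
$$
All Wilson coefficients depend on the single number $\lambda$. For example,
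$$
g_{1,0}=-\lambda,\qquad g_{3,0}=\zeta_3,\qquad g_{3,1}=2\zeta_3+\lambda\zeta_2 .
$$
So the strip found in [5] has zero width.

It remains to impose (2.3) at each level. Put $X=n\cos\theta=n+2t$ and $Q_n(X)=\prod_{k=1}^{n-1}(X-n+2k)$. The coefficient of $1/(n-s)$ in (4.1) is a positive multiple of
$$
4n^2Q_n(X)+(1+\lambda n)\,Q_{n+2}(X). \tag{4.2}
$$
Only spins $\ell=n+1-2K$ with integer $K\ge0$ occur. By Rodrigues' formula, the sign of the spin-$\ell$ coefficient is found by differentiating (4.2) $\ell$ times in $X$ and replacing
$$
X^{2k}\;\to\; n^{2k}\prod_{i=0}^{k-1}\frac{2i+1}{D+2\ell-1+2i}. \tag{4.3}
$$
For $K=0$ this gives $1+\lambda n\ge0$ for every $n$, that is, $\lambda\ge0$. For $K=1$, using $Q_{n+2}=X^{n+1}-\binom{n+2}{3}X^{n-1}+\cdots$, it gives
$$
(1+\lambda n)(n+1)\left[(D+1)n-n^2+2D-6\right]\le24n(2n+D-3). \tag{4.4}
$$

**Four dimensions.** For $n=1,\dots,5$, eq. (4.4) bounds $\lambda$ above by $5,\ \frac92,\ \frac{59}{12},\ \frac{139}{20},\ \frac{109}5$. For $n\ge6$ the square bracket is negative. Appendix A shows that all partial waves with $K\ge2$ are non-negative for $0\le\lambda\le9/2$. *The allowed region in $D=4$ is therefore exactly $0\le\lambda\le9/2$.* Equivalently,
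$$
2\zeta_3\le g_{3,1}\le2\zeta_3+\frac{3\pi^2}{4}.
$$
The endpoints are $2.404\ldots$ and $9.806\ldots$, to be compared with the numerical bounds $1.91<g_{3,1}<9.8125$ of [5].

**Thirteen dimensions.** For $(n,\ell)=(5,0)$ we need
$$
Q_5=X^4-10X^2+9,\qquad Q_7=X^6-35X^4+259X^2-225 .
$$
The rule (4.3) sends these to $-113/168$ and $29975/2688$. Positivity then requires $\lambda\ge6033/5995>1$. But (4.4) at $n=8$ requires $\lambda\le365/408<1$. So there is no solution in $D\ge13$.

**Twelve dimensions.** Now $Q_5\to-88/143$ and $Q_7\to2000/143$. Together with (4.4) at $n=7$, this gives the necessary condition
$$
\frac{17}{25}\le\lambda\le\frac{141}{140}. \tag{4.5}
$$
Take $\lambda=8/9$. The square bracket in (4.4) is negative for $n\ge15$. For $1\le n\le14$, substitution confirms the stronger inequality $(n+1)^2(18+13n-n^2)\le24n(2n+9)$. Appendix B proves positivity for every $K\ge2$.

*Hence $V\,(\sigma_2-\frac89\sigma_3)$ solves the bootstrap to all orders in $D=12$, and the critical dimension is exactly 12.*

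### 4.2 EFT with tachyons

Take $N=2$ and $\kappa=1$, as in [5]. By rigidity, $(1+s)(1+t)(1+u)S$ is a polynomial of degree at most two in $\sigma_2,\sigma_3$. Imposing $S(s,0)=s^2$ gives
$$
S=\sigma_2+\sigma_3\,\frac{c_1+c_2\sigma_2+c_3\sigma_3}{(1+s)(1+t)(1+u)} .
$$
The whole EFT thus has at most three parameters. We do not determine the unitarity region inside this family.

## 5 Four-dimensional gluon EFT

### 5.1 Gluon EFT

Take helicities $(1^-2^-3^+4^+)$ and strip the factor $\langle12\rangle^2[34]^2$. Then $\tilde A$ is the alternating-helicity amplitude, and the ansatz of [5] is
$$
A=-\frac1{st}+\frac{\tilde a}{s}+\tilde c\,\frac ts+\sum_{k,q}\tilde b_{k,q}s^{k-q}t^q .
$$
Again $S(s,0)=1$. Without tachyons, the degree bound makes $S$ a function of $t$ alone. Symmetry under $t\leftrightarrow u$ then gives $S=1$.

*Thus $A=\tilde A=V$: the superstring is the only solution, although supersymmetry was not assumed.* In particular $\tilde a=\tilde c=0$. For $N=0$ this again follows without unitarity.

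### 5.2 Gluon EFT with tachyons

Following [5], allow a tachyon in the $(--)$ channel, that is, in $A$ but not in $\tilde A$. We leave its spin content and its mass squared $-\kappa$ free.

By the degree bound, $P=(s+\kappa)S$ is at most linear in each of $t$ and $u$. It is symmetric in them, and equals $\kappa-u$ at $t=0$. Therefore
$$
S=1-\frac{c\,tu}{s+\kappa},\qquad \tilde A(s,t)=V(s,t)+\frac{c\,\Gamma(1-s)\Gamma(1-t)}{(\kappa-s-t)\,\Gamma(1-s-t)} .
$$
Suppose $c\ne0$.

**The tachyon mass.** If $\kappa$ is not an integer, the $t^1$ coefficient of $\tilde A$ has a double pole at $s=\kappa$. This contradicts (2.2), whose integral is locally $O(1/|\mathrm{Im}\,s|)$.

If $\kappa$ is an integer, the coefficient of $1/(-\kappa-s)$ in $A$ is
$$
c\prod_{k=1}^{\kappa-1}\left(1-\frac tk\right)^{-1}.
$$
At $s'=-\kappa$, eq. (2.3) requires its $t^0$ coefficient to be non-negative and its $t^1$ coefficient to be non-positive. Hence $c>0$ and $\kappa=1$, and the tachyon is a scalar.

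**The coupling.** In terms of the Euler beta function we now have
$$
A=V+c\,\mathrm B(-1-s,1-t),\qquad \tilde A(s,t)=V+c\,\mathrm B(1-s,1-t).
$$
Both obey (2.2) with $N=0$, since $\mathrm B(a,1-t)=\sum_{k\ge0}(t)_k/[k!\,(a+k)]$. The coefficient of $1/(2-s)$ in $\tilde A$ is
$$
\frac{1+t}{2}+ct=\frac{1-c}{3}+\frac{1+2c}{6}\,P_1^{(0,4)}(1+t),\qquad P_1^{(0,4)}(1+t)=1+3t .
$$
The spin-2 state at level two therefore requires $c\le1$.

**Sufficiency.** The value $c=0$ is the superstring. The value $c=1$ gives the helicity factor $1-tu/(1+s)$ of the bosonic string [14]. By the no-ghost theorem [15], the tree-level residues of these theories, in 10 and 26 dimensions respectively, factorize on states of non-negative norm. Both orderings describe elastic scattering, so restricting the external states to four dimensions gives (2.3). The constraints are convex, so every intermediate $c$ is allowed.

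*The allowed region is exactly the segment $0\le c\le1$ between the superstring and the bosonic string.* On it,
$$
\tilde c=-c,\qquad \tilde b_{1,0}=\zeta_3+c,\qquad \tilde b_{2,0}=\zeta_4-c,\qquad \tilde b_{3,2}=2\zeta_5-\zeta_2\zeta_3+c\,(2\zeta_3-\zeta_2).
$$
This is the line seen numerically in [5].

## 6 Gravitational EFT

The KLT product [16] of two scalar solutions (4.1) is
$$
\frac{\sin\pi s}{\pi}A_L(s,t)A_R(s,u)=-\frac{\Gamma(-s)\Gamma(-t)\Gamma(-u)}{\Gamma(1+s)\Gamma(1+t)\Gamma(1+u)}\,S_LS_R .
$$
The coefficient of $1/(n-s)$ is $R_n(t)^2S_LS_R$, the product of the two open string residues. As used in [11], products of Gegenbauer polynomials have non-negative Gegenbauer expansions. So the double copy of any two tachyon-free scalar solutions has non-negative massive partial waves. For this sector, this explains the observation in [5] that the KLT image obeys the gravitational positivity bounds.

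## 7 Conclusion and outlook

Monodromy and finitely subtracted sum rules reduce the open string EFT to finitely many parameters. For MHV gluons, unitarity then leaves only the superstring or, with a tachyon, its convex combinations with the bosonic string. For scalars it leaves an interval, which survives up to $D=12$. No increase in derivative order can lower this bound to 10.

Our statements concern a single color-ordered four-point process. We do not claim that the twelve-dimensional solution extends to a consistent theory. It would be interesting to see whether mixed scalar–gluon scattering or higher-point factorization excludes it. We have also left open the exact endpoints of the scalar interval for $5\le D\le12$, including whether (4.5) is sharp.

## A A positive recursion, and the case $D=4$

Decimals in the appendices are rounded values of, or bounds on, explicit rational numbers and elementary functions at explicit points.

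### A.1 The recursion

Fix $\lambda\ge0$, a level $n$ and a spin $\ell=n+1-2K$ with $K\ge2$. For $D=4$ or $12$ define
$$
\delta=\frac{D-2}{2},\quad p=\ell+\delta,\quad \Lambda=p(p-1),\quad \alpha=\frac{4n}{1+\lambda n},\quad x=\frac{\Lambda-\delta(\delta+1)}{n}.
$$
Insert $Q_n(X)=(n-1)!\,\mathrm{Res}_{w=0}\,e^{Xw}/\sinh^nw$ into (4.2), and use the plane-wave expansion of $e^{nw\cos\theta}$, as in [13]. The partial wave is a positive multiple of
$$
\mathcal G=\mathop{\rm Res}_{w=0}\frac{\psi(w)}{w^\delta\sinh^nw}\left(\alpha+\frac{n+1}{\sinh^2w}\right),\qquad \psi=w^p\,{}_0F_1\!\left(p+\tfrac12;\tfrac{n^2w^2}{4}\right).
$$
The function $\psi$ obeys $\psi''=(n^2+\Lambda/w^2)\psi$.

Let $\tau=\tanh w$, and define coefficients by
$$
\frac{\psi}{\cosh^nw}=\sum_{i\le K}B_i\,\tau^{n+1+\delta-2i},\qquad \frac{(\tau/w)^q}{1-\tau^2}=\sum_{i\ge0}e^{(q)}_i\tau^{2i},\qquad \frac\tau w=1-\sum_{i\ge1}\gamma_i\tau^{2i}.
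$$
Thus $B_K=1$, and we set $B_i=0$ for $i>K$ and $e^{(q)}_{-1}=0$. Write $\eta_i=e_i^{(2)}$. Differentiating $1/w$ with respect to $\tau$ gives $\eta_i=(2i-1)\gamma_i$ for $i\ge1$.

For $\chi(\tau)=\psi/\cosh^nw$, the differential equation becomes
$$
(1-\tau^2)\chi''+2(n-1)\tau\chi'-n(n-1)\chi=\frac{\Lambda\chi}{(1-\tau^2)w^2}.
$$
Comparing powers of $\tau$ gives
$$
d_iB_i=b_iB_{i+1}+\Lambda m_i,\qquad m_i=\sum_{j>i}\eta_{j-i}B_j, \tag{A.1}
$$
where
$$
a_i=(n+1+\delta-2i)(n+\delta-2i),\qquad d_i=a_i-\Lambda,\qquad b_i=(2i-\delta)(2i+1-\delta).
$$
Here $d_K=0$, $d_i>0$ for $i<K$, and $b_i\ge0$. We show below that $\eta_i>0$. Hence *all the $B_i$ are non-negative.*

Integration by parts gives $\mathrm{Res}\,\psi\,(\partial_w^2-n^2-\Lambda/w^2)Y=0$ for any meromorphic $Y$. Taking $Y=w^{-\delta}\sinh^{-n}w$, we may replace $(n+1)/\sinh^2w$ in $\mathcal G$ by $x/w^2-2\delta/(w\tau)$. Therefore
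$$
\mathcal G=\sum_{i=0}^KT_iB_i,\qquad T_i=\alpha\,e^{(\delta)}_{i-1}-2\delta\,e^{(\delta+1)}_i+x\,e^{(\delta+2)}_i . \tag{A.2}
$$

### A.2 The universal coefficients

We have $e_i^{(q)}=\mathrm{Res}_{w=0}\,w^{-q}\coth^{2i+1-q}w$. For $2i+1\ge q$, open the contour onto the lines $w=r\pm i\pi/2$. With $r=\frac\pi2\cot\phi$ and $\xi=\tanh r$, this gives
$$
e_i^{(q)}=\left(\frac2\pi\right)^{q}\int_0^{\pi/2}\xi^{2i+1-q}\sin^{q-2}\!\phi\,\sin q\phi\;d\phi,\qquad \gamma_i=\frac2\pi\int_0^{\pi/2}\frac{\xi^{2i-2}}{\cosh^2r}\,d\phi . \tag{A.3}
$$
The second formula follows from $\gamma_i=e^{(1)}_{i-1}-e^{(1)}_i$.

For $j\ge1$, both $\eta_j$ and $\eta_j-\eta_{j+1}$ are moments of positive measures on $(0,1)$. They are therefore positive, decreasing and log-convex. The first values are
$$
\eta_1,\dots,\eta_5=\tfrac13,\ \tfrac4{15},\ \tfrac{44}{189},\ \tfrac{428}{2025},\ \tfrac{10196}{51975}.
$$
It follows that, for $j\ge3$,
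$$
\tfrac45\eta_{j-2}\le\eta_{j-1}\le\eta_{j-2},\qquad \eta_j\le\tfrac87\eta_{j+1},\qquad \tfrac43\eta_{j-1}-\tfrac{17}{45}\eta_{j-2}\le\eta_j\le\tfrac32\eta_{j-1}-\tfrac12\eta_{j-2}. \tag{A.4}
$$
The last upper bound uses $(\eta_2-\eta_3)/(\eta_1-\eta_2)>\frac12$. The last lower bound is direct for $j\le5$. For $j\ge6$ it follows from log-convexity and $\eta_5/\eta_4>0.928$.

**Sign rule.** Let $I_k=\int\xi^{2k}W\,d\phi$, where $W$ has sign pattern $(+,-,+)$. If $I_{k_1}\le0<I_{k_2}$ with $k_1<k_2$, then $I_k>0$ for all $k>k_2$.

To see this, use convexity to choose $A,B>0$ such that $\xi^{2k}-B\xi^{2k_2}+A\xi^{2k_1}$ vanishes at the two sign changes of $W$. This function has the same sign as $W$, so $I_k\ge BI_{k_2}-AI_{k_1}>0$.

### A.3 Four dimensions

Here $\delta=1$ and $b_0=0$, so $B_0=\Lambda m_0/d_0$. Eq. (A.2) becomes
$$
\mathcal G=\sum_{i\ge1}\left[\alpha e^{(1)}_{i-1}+xe^{(3)}_i-\left(2+\frac{(2-x)\Lambda}{d_0}\right)\eta_i\right]B_i .
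$$
We need two estimates, valid for $i\ge1$.

First, $e^{(1)}_{i-1}\ge2.48\,\eta_i$. For $i=1,2,3,4$ the ratios $e^{(1)}_{i-1}/\eta_i$ are $3,\ \frac52,\ \frac{273}{110}$ and $2.513\ldots$. The weight of $e^{(1)}_{i-1}-\frac52\eta_i$ in (A.3) is proportional to $1-\frac5\pi\xi\sin2\phi$. It has pattern $(+,-,+)$, because $\xi\sin2\phi$ vanishes at both ends and is log-concave in $\log r$. The sign rule then covers $i>4$.

Second, $0\le e_i^{(3)}\le\frac{26}{45}\eta_i$. The lower bound holds because $e^{(3)}_1=0$ and $\sin3\phi$ changes sign once, being positive at large $\xi$. The upper bound follows from $e_i^{(3)}=\eta_i-\sum_{j=1}^i\gamma_j\eta_{i-j}$ and $\gamma_1+\gamma_2=\frac{19}{45}$.

For $\lambda\le9/2$ we have $\alpha\ge8n/(9n+2)$. So $\mathcal G\ge0$ whenever
$$
2.48\cdot\frac{8n}{9n+2}-2\ \ge\ \begin{cases}52/(45n),&\ell=0,\\ \Lambda(2n+2-\Lambda)/(nd_0),&\ell\ge1.\end{cases}
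$$
The second expression is at most $(n+1)/n^2$. The condition holds for all $n\ge8$, and for $(n,\ell)=(6,1),(6,3),(7,2),(7,4)$.

The remaining pairs are $(3,0),(4,1),(5,0),(5,2),(7,0)$. For these, (4.3) bounds $\lambda$ above by $\frac{14}3,\ \frac{93}{20},\ \frac{51}{11},\ \frac{961}{195}$ and $4.675\ldots$. All exceed $9/2$, which completes the proof.

## B Positivity in $D=12$

We now take $\delta=5$ and $\lambda=8/9$. Then
$$
\alpha=\frac{36n}{8n+9}<\frac92,\qquad \Lambda=(\ell+4)(\ell+5)=nx+30,\qquad b_0,\dots,b_5=20,\,6,\,0,\,2,\,12,\,30 .
$$
The first coefficients entering (A.2) are:

| $i$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|---|
| $e^{(5)}_{i-1}$ | $0$ | $1$ | $-\frac23$ | $0$ | $-\frac2{189}$ | $-\frac{19}{2835}$ | $-0.0041045$ |
| $e^{(6)}_i$ | $1$ | $-1$ | $\frac2{15}$ | $\frac2{945}$ | $-\frac{11}{4725}$ | $-\frac1{385}$ | $-0.0022775$ |
| $e^{(7)}_i$ | $1$ | $-\frac43$ | $\frac{17}{45}$ | $0$ | $\frac1{675}$ | $\frac4{22275}$ | $-0.0003199$ |

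We show that the first three terms of (A.2) outweigh all later negative terms. Throughout, we rescale the $B_i$ and $\mathcal G$ so that $B_2=1$.

### B.1 Three estimates

Let $F_k=\sin^k\!\phi\,\cosh^2r$, so that
$$
\partial_r\log F_k=2\xi-\frac{kr}{r^2+\pi^2/4}.
$$
For $k=7$ this is negative on $0<r\le\pi/2$, because $\xi\le\min(r,1)$, and it increases afterwards. So on any interval $F_7$ is largest at an endpoint. At $\phi=20^\circ,30^\circ,40^\circ,90^\circ$ it is at most $0.77,\ 0.46,\ 0.51,\ 1$.

**(a)** *If $4.15\le\alpha\le4.5$ and $-1\le x\le10$, then $T_i>0$ for all $i\ge6$.*

The table gives $T_3=-4/189<0$ and
$$
T_6\ge0.0043+0.0041\left(\tfrac92-\alpha\right)-0.00032\,x>0. \tag{B.1}
$$
By (A.3), $T_i=(2/\pi)^5\int\xi^{2i-6}\sin^3\!\phi\;W\,d\phi$ for $i\ge3$, where
$$
W=\alpha\sin5\phi-\tfrac{20}\pi\xi\sin\phi\sin6\phi+yv\sin7\phi,\qquad v=\sin^2\phi,\quad y=\frac{4x}{\pi^2}\in[-0.41,4.06].
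$$
By the sign rule, it suffices to show that $W$ has pattern $(+,-,+)$.

On $(0,\pi/7]$ we have $0\le\sin k\phi\le\frac k5\sin5\phi$ for $k=6,7$. Hence $W\ge(4.15-3.32-0.11)\sin5\phi>0$. On $[\pi/7,\pi/6]$, bounding each term gives $W\ge2.07-1.39-0.51>0$.

On $[\pi/6,\pi/2]$ write $W=\sin\phi\,(U\sin6\phi-Z\cos6\phi)$, with
$$
U=(\alpha+yv)\cot\phi-\tfrac{20}\pi\xi,\qquad Z=\alpha-yv>|y|(1-v).
$$
Then $W$ has the sign of $\sin\Theta$, where $\Theta=6\phi-\arg(U+iZ)$. This phase starts in $(0,\pi)$ and ends in $(2\pi,3\pi)$, so it is enough that it increases. Minimizing over $U$, and using $Z'^2=4y^2v(1-v)$, we find
$$
\frac{U^2+Z^2}{Z}\,\Theta'\ge6Z+U'-\frac{Z'^2}{24Z}\ge\alpha\left(6-\frac1v\right)+y(1-8v)-\frac{|y|v}6+\frac{10}{v\cosh^2r}.
$$
For $y\le0$ this is positive. For $y>0$, the bound $F_7\le1$ shows that it exceeds
$$
28.9-\frac{4.15}v-33.2\,v+10v^{5/2}.
$$
Use $v^{5/2}\ge\max(0,\frac52v-\frac32)$. The resulting bound is concave on $[\frac14,\frac35]$ and on $[\frac35,1]$, and positive at the three endpoints. This proves (a).

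**(b)** *For $i\ge3$, $e_i^{(7)}\ge-0.104\,\gamma_{i-2}$.*

The ratio of the two integrands in (A.3) is $(2/\pi)^6F_5\sin7\phi$. It is negative only on $(\pi/7,2\pi/7)$ and $(3\pi/7,\pi/2]$. On the second interval $F_5<1.2$.

On the first interval $2\xi>5/\pi$, so $F_5$ decreases with $\phi$. At $\phi=\pi/7,\ 30^\circ,\ 34^\circ$ it is at most $2.63,\ 1.82,\ 1.47$. On the three subintervals starting at these points, $|\sin7\phi|$ is at most $0.5,\ 0.85,\ 1$. Thus $F_5|\sin7\phi|\le1.55$, and $1.55\,(2/\pi)^6<0.104$.

**(c)** *For $j\ge3$, $E_j\equiv\sum_{i=0}^je_i^{(7)}\eta_{j-i}\ge0$.*

The generating functions give $E_j=\sum_{i\le j}e_i^{(9)}$. Directly,
$$
E_3=E_4=\tfrac1{315},\qquad E_5=\tfrac1{315}-\tfrac2{10395},\qquad E_6>0.00308 .
$$
For $j>6$, keep only the negative part of the integrand in (A.3) and sum the geometric series. That part lies on $(20^\circ,40^\circ)$ and $(60^\circ,80^\circ)$, and $\xi^6<0.14$ on the latter. Splitting the first interval at $30^\circ$,
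$$
E_6-E_j\le\left(\frac2\pi\right)^9\int_{\sin9\phi<0}\xi^6F_7\,|\sin9\phi|\,d\phi\le\left(\frac2\pi\right)^9\frac{0.77+0.51+2(0.14)}{9}<0.003 .
$$

### B.2 Low levels and the first three terms

For $\ell\le2$ and $n\le15$, eqs. (A.1) and (A.2) give $\mathcal G$ in at most eight steps. The values, rounded down, are below; here $n=\ell+2K-1$.

| $K$ | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|
| $\ell=0$ | 0.12 | 0.07 | 0.12 | 0.23 | 0.38 | 0.57 | 0.80 |
| $\ell=1$ | 0.23 | 0.17 | 0.22 | 0.30 | 0.41 | 0.55 | |
| $\ell=2$ | 0.32 | 0.24 | 0.27 | 0.34 | 0.42 | 0.53 | |

From now on assume $\ell\ge3$ or $n\ge16$. Then $K\ge6$ implies $n\ge14$, so $\alpha>4.15$ whenever (a) is needed.

Set $\Delta=B_1-\frac23$ and $h=B_0-\frac43B_1+\frac{17}{45}$. The first three terms of (A.2) sum to
$$
H=\tfrac29+\left(\alpha-\tfrac{10}3\right)\Delta+(x-10)h . \tag{B.2}
$$
Define $\nu_i=\Lambda\sum_{j\ge3}\eta_{j-i}B_j$. The recursion gives
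$$
\nu_2=d_2,\qquad \nu_1=d_1B_1-6-\tfrac\Lambda3,\qquad \nu_0=d_0B_0-\left(20+\tfrac\Lambda3\right)B_1-\tfrac{4\Lambda}{15},
$$
where $d_1=d_2+4n+10$ and $d_0=d_2+8n+28=n(n+11-x)$.

By (A.4) we have
$$
\tfrac45\nu_2\le\nu_1\le\nu_2,\qquad \nu\equiv\nu_0-\tfrac43\nu_1+\tfrac{17}{45}\nu_2\ge0,\qquad \nu_0\le\tfrac32\nu_1-\tfrac12\nu_2 .
$$
Substituting the expressions for the $\nu_i$ gives, in turn,
$$
\tfrac45d_2+6+\tfrac\Lambda3\le d_1B_1\le d_2+6+\tfrac\Lambda3, \tag{B.3}
$$
$$
d_0h=\nu+\tfrac13\left(\Delta+\tfrac2{15}\right)(\Lambda-16n-12)+\tfrac{8n+20}{45}, \tag{B.4}
$$
$$
h\le-\frac1{90}-\frac{\Lambda-30}{90d_0}+\left(\frac16-\omega\right)\Delta,\qquad \omega=\frac{18-x-9/n}{3(n+11-x)} . \tag{B.5}
$$
We will also use the consequence of (A.4)
$$
m_{i-1}\ge\tfrac13B_i+\tfrac45m_i . \tag{B.6}
$$

### B.3 The region $x\le10$

The lower bound in (B.3) gives $15d_1\Delta\ge2n^2-34n-6+3\Lambda$, which is non-negative for $\ell\ge3$ or $n\ge16$. Also $\Lambda\le\min(a_2,10n+30)\le12n+12$, so the upper bound gives $B_1\le1$. Thus $0\le\Delta\le\frac13$.

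Let $x_+=\max(x,0)$. Eqs. (B.2) and (B.5) give
$$
H\ge\frac13-\frac{x_+}{90}+\Sigma\,\Delta,\qquad \Sigma=\alpha-5+\frac x6+(10-x)\,\omega . \tag{B.7}
$$
Negative $x$ occurs only for $\ell=0$. In that case $x=-10/n$, and we used $d_0\ge10(n+1)$.

**Levels $n\le15$ with $\ell\ge3$.** Here $n\ge6$, $x\ge13/7$, $\omega\ge1/7$ and $3.78<\alpha<4.19$. Hence $\Sigma>0$ and $H\ge\frac13-\frac x{90}$.

The table of coefficients gives $T_i\ge-0.07\,\eta_{i-2}$ for $i=3,4,5$. With (a), it follows that $\mathcal G\ge H-0.07\,d_2/\Lambda$. For $\ell=3$ we have $H>0.28$ and $d_2/\Lambda\le23/7$. For $\ell\ge4$ we have $H\ge2/9$ and $d_2/\Lambda\le25/9$. In both cases $\mathcal G>0$.

**Levels $n\ge16$.** Here $\omega\ge2/n$ and $\alpha\ge\frac92-\frac{5.1}n$. So $\Sigma\ge-\frac12+\frac{x_+}{24}$, and (B.7) gives $H\ge\frac16$.

For $3\le i\le K$, eqs. (A.1) and (B.6) give
$$
C_iB_i\le d_{i-1}B_{i-1}+\tfrac45b_iB_{i+1},\qquad C_i=\tfrac13a_i+\tfrac7{15}d_i+b_{i-1}.
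$$
For $i=3,4,5$ we have $d_{i-1}\le\frac85C_i$. This is equivalent to
$$
a_{i-1}\le\tfrac{32}{25}a_i+\tfrac85b_{i-1}+\tfrac{19}{75}\Lambda,
$$
which holds at $n=16$, $\Lambda=20$ and improves as either grows.

If $K>i$, then $d_i\ge a_i-a_{i+1}=4n+18-8i$. So whenever the $B_{i+1}$ term is present, $C_3\ge80$ and $C_4\ge86$. We obtain
$$
B_3\le\tfrac85+\tfrac1{50}B_4,\qquad B_4\le\tfrac85B_3+\tfrac18B_5,\qquad B_5\le\tfrac85B_4+\tfrac{24}{C_5}B_6,
$$
where the $B_6$ term is omitted for $K\le5$. Adding these with weights $0.1,\ 0.045,\ 0.01$ gives
$$
0.028B_3+0.027B_4+0.004375B_5\le0.16+\frac{0.24}{C_5}B_6 .
$$
Since $x\ge-5/8$, the three coefficients on the left exceed $-T_3,-T_4,-T_5$ respectively.

If $K\ge6$, then $\Lambda\le a_6$, so $x\le\min(10,n-12)$. Moreover,
$$
C_5\ge\tfrac13(n-4)(n-5)+\tfrac7{15}(4n-22)+12 .
$$
Combine these with (B.1). The resulting lower bound on $C_5T_6$ exceeds $0.28$ for $n=16,\dots,22$, and increases afterwards. So $T_6B_6$ absorbs the $B_6$ term. Using (a) for $i\ge7$, we conclude that $\mathcal G\ge\frac16-0.16>0$.

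### B.4 The region $x>10$

Now $10n+30<\Lambda\le a_2$. Hence $n\ge10$, $\Lambda>130$ and $d_0\le a_2$, and (B.3) gives $\Delta\ge\frac2{15}$. Let $\bar T_i$ be $T_i$ with $x$ replaced by $10$. Then
$$
\mathcal G=\tfrac29+\left(\alpha-\tfrac{10}3\right)\Delta+\sum_{i\ge3}\bar T_iB_i+(x-10)\Big(h+\sum_{i\ge4}e_i^{(7)}B_i\Big). \tag{B.8}
$$

**The sum over $\bar T_i$.** Since $B_{i+1}\le3m_i$, the recursion gives $m_i\ge d_iB_i/(\Lambda+3b_i)$. For $3\le i\le K$ we also have $d_{i-1}-d_i\le4n+2\le\frac5{12}\Lambda$. Inserting both into (B.6) gives
$$
B_i\le\tfrac54\left(1+\frac{3b_i}\Lambda\right)B_{i-1}.
$$
So $B_3\le1.31$, $B_4\le2.09$ and $B_5\le4.42$. The numbers $-\bar T_3,-\bar T_4,-\bar T_5$ are at most $0.0212,\ 0.0096,\ 0.0024$. With (a), this gives $\sum_{i\ge3}\bar T_iB_i\ge-0.06$.

**The term $h$.** If $\Lambda<16n+12$, then $d_0\ge(n-3)^2$ and $(x-10)(16n+12-\Lambda)\le9(n-3)^2/n$. So in all cases (B.4) gives
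$$
(x-10)h\ge(x-10)\frac\nu{d_0}-\frac3n\left(\Delta+\frac2{15}\right). \tag{B.9}
$$

**The last sum.** For $K\le5$ it is non-negative. For $K\ge6$, rewrite (A.1) as
$$
a_2B_i=\Lambda(B_i+m_i)+\left[(a_2-a_i)B_i+b_iB_{i+1}\right].
$$
Multiply by $e_i^{(7)}$ and sum over $i\ge4$. The first term contributes $\Lambda\sum_{j\ge3}E_jB_j-\nu$, which is at least $-\nu$ by (c).

The square bracket is non-negative, and $e^{(7)}_4,e^{(7)}_5>0$. For $i\ge6$ we use (b), together with $a_2-a_i=(2i-4)(2n+7-2i)$ and $\gamma_{i-2}=\eta_{i-2}/(2i-5)$. By (A.4),
$$
\sum_{i\ge6}\gamma_{i-2}\left[(a_2-a_i)B_i+b_iB_{i+1}\right]\le\tfrac87(2n+1)\sum_{i\ge6}\eta_{i-2}B_i\le\tfrac87(2n+1)\frac{d_2}\Lambda .
$$
Since $d_2\le a_2$ and $(x-10)(2n+1)\le2\Lambda$, while $\frac{16}7(0.104)<0.24$, we find
$$
(x-10)\sum_{i\ge4}e_i^{(7)}B_i\ge-(x-10)\frac\nu{a_2}-0.24 . \tag{B.10}
$$

**The total.** The $\nu$ terms in (B.9) and (B.10) have a non-negative sum, because $d_0\le a_2$. The net coefficient of $\Delta$ in (B.8) is $\alpha-\frac{10}3-\frac3n>0$, so we may set $\Delta=\frac2{15}$. This gives
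$$
\mathcal G\ge\frac29+\frac2{15}\left(\alpha-\frac{10}3\right)-\frac4{5n}-0.06-\begin{cases}0,&K\le5,\\0.24,&K\ge6.\end{cases}
$$
For $K\le5$ and $n\ge10$, the right-hand side exceeds $0.17$. For $K\ge6$, the condition $10n+30<\Lambda\le(n-6)(n-7)$ forces $n\ge23$. Then $\alpha>4.29$, and the right-hand side exceeds $0.01$.

All partial waves with $K\ge2$ are therefore positive in $D=12$ at $\lambda=8/9$.
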